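\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\rd}{\mathrm d}
\newcommand{\re}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\pscal}[1]{\langle #1\rangle}

\title[Ground states for orthonormal functions: a short proof]{The nonlinear Schr\"odinger equation for orthonormal functions:\\ a short proof of the existence of ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gontier, Lewin and Nazar showed that the nonlinear Schr\"odinger equation for $N$ orthonormal functions in $\R^d$ has ground states for every $N$ if the exponent $p$ is close to $1$, and for infinitely many $N$ whenever $1<p<\min(2,1+2/d)$. We give a short proof of both theorems in which the decay rate of a minimiser is never determined. The main observation is that if two copies of a minimiser did not bind, its density would have exponential moments of all orders, which the positivity of the first eigenfunction forbids.
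\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Ground states for orthonormal functions}

In the mass-subcritical regime, the positive solution of the focusing \emph{nonlinear Schr\"odinger equation} (NLS) $-\Delta Q-Q^{2p-1}=\mu Q$ is found by minimising an energy on the unit sphere of $L^2(\R^d)$. To describe $N$ fermions, one replaces $Q$ by an orthonormal family $u=(u_1,\dots,u_N)$, and the equation becomes
\begin{equation}\label{eq:NLS}
\big(-\Delta-\rho_u^{p-1}\big)u_i=\mu_i\,u_i,\quad i=1,\dots,N,\qquad \rho_u:=\sum_{j=1}^N|u_j|^2.
\end{equation}

\begin{definition}[Ground state]
An orthonormal solution $u\in H^1(\R^d,\C)^N$ of~\eqref{eq:NLS} is a \emph{ground state} if $\mu_1<\mu_2\le\dots\le\mu_N<0$ and these numbers are the $N$ lowest eigenvalues of $-\Delta-\rho_u^{p-1}$, counted with multiplicity.
\end{definition}

The energy of a finite family of $H^1$ functions, orthonormal or not, is
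\[
\cE(u):=\sum_i\int_{\R^d}|\nabla u_i|^2-\frac1p\int_{\R^d}\rho_u^p ,
\]
and ground states are sought as minimisers of
\[
\boxed{J(N):=\inf\big\{\cE(u)\ :\ u\in H^1(\R^d,\C)^N,\ \pscal{u_i,u_j}=\delta_{ij}\big\}.}
\]
The particles are prevented from splitting into distant groups by the \emph{binding inequalities}
\begin{equation}\label{eq:binding}
J(N)<J(K)+J(N-K)\qquad\text{for all } K=1,\dots,N-1 .
\end{equation}
Throughout the paper we assume that $d\ge1$ and
\begin{equation}\label{eq:p}
1<p<\min\Big(2,\,1+\frac2d\Big).
\end{equation}

\subsection{Main results}

We reprove the two main results of Gontier, Lewin and Nazar \cite[Theorems~3 and~4]{GLN21}.

\begin{theorem}[All $N$, for small $p$]\label{thm:small}
For every $d\ge1$ there is $1<p_c(d)\le\min(2,1+2/d)$ with the following property. If $1<p<p_c(d)$, then for every $N\ge2$ the inequalities~\eqref{eq:binding} hold and $J(N)$ has a minimiser which is a ground state.
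\end{theorem}

\begin{theorem}[Infinitely many $N$, for all $p$]\label{thm:all}
Let $p$ satisfy~\eqref{eq:p}. The inequalities~\eqref{eq:binding} hold along an infinite sequence $N_1=1<N_2=2<N_3<\cdots$, and each $J(N_j)$ has a minimiser which is a ground state.
\end{theorem}

It is conjectured in~\cite{GLN21} that~\eqref{eq:binding} holds for all $N$ in the whole range~\eqref{eq:p}. We do not address this question. For $d=1$ and fixed $N$, minimisers were recently obtained for $p$ slightly below $2$ in~\cite{CGLW26}.

\subsection{Earlier work and ideas of proof}

Let $\rho$ and $\sigma$ be the densities of two minimisers placed far apart. Joining the two families lowers the energy by $\frac1p\int F(\rho,\sigma)$, where
\[
F(s,t):=(s+t)^p-s^p-t^p,
\]
while restoring orthogonality costs at most a constant times $(\int\sqrt{\rho\sigma})^2$. Both quantities are exponentially small. In~\cite{GLN21} they are compared by finding the exact decay of the densities. This takes upper bounds by Bessel functions, a matching lower bound from~\cite{HHS85} on the spherical means of the sign-changing eigenfunction $u_N$, and sharp gradient estimates to pass from spheres to balls. The rate is then bounded uniformly in $N$ with the virial identity and the Lieb--Thirring inequality. The later works \cite{FGL21,FGL25,CGLW26} use these decay estimates or the resulting binding criterion.

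Our proof needs none of these ingredients. On the decay of $\rho$ we use only the non-matching bounds
\begin{equation}\label{eq:crude}
c\,\re^{-2|x|}\le\rho(x)\le C\,\re^{-2\alpha|x|},\qquad 0<\alpha<\sqrt{|J(1)|},
\end{equation}
which come from the maximum principle. The lower bound involves only the positive function $u_1$. Its rate is independent of $N$ because Bessel's inequality gives $\rho<1$. When $p$ is close to $1$, the two rates in~\eqref{eq:crude} are close enough to yield Theorem~\ref{thm:small} directly.

For Theorem~\ref{thm:all} we average over the relative position of two copies of a minimiser. If they do not bind, we find a fixed $\delta>0$ such that
\[
\int_{\R^d}\re^{2k|x|}\rho<\infty\quad\Longrightarrow\quad\int_{\R^d}\re^{2(k+\delta)|x|}\rho<\infty
\]
for every $k\ge0$. In other words, \textbf{without binding, the decay improves itself indefinitely}, which contradicts~\eqref{eq:crude}. The gain $\delta$ is proportional to $2-p$.

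Several ideas are taken from~\cite{GLN21}: the trial state made of two rotated and translated minimisers, its quadratic error, the concavity argument leading to~\eqref{eq:NLS} and to $\mu_N\le J(1)$, and the final induction and counting arguments. The block matrix computation in Section~\ref{sec:binding} is close to one in~\cite{FGL25}. Estimating a density by a heat kernel is a known device, see for instance~\cite{FM26}. The fact that~\eqref{eq:binding} implies existence is quoted in~\cite{GLN21} from~\cite{Lew11}. We include a direct proof, which is an elementary form of the geometric localisation of~\cite{Lew11} and averages over orthonormal families in the spirit of~\cite{Lie81}.

The simplicity has a price: the value of $p_c(d)$ given by~\eqref{eq:crude} is smaller than the one computed in~\cite{GLN21}. Section~\ref{sec:explicit}, which is not needed for the two theorems, recovers exactly that value by inserting the results of~\cite{HHS85} and~\cite{LT76} into our main estimate.

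\section{Proof of Theorems~\ref{thm:small} and~\ref{thm:all}}

We set $\theta:=d(p-1)/2\in(0,1)$ and $J(0):=0$, and we write $B_x$ for the unit ball centred at $x$. The energy is invariant under the isometries of $\R^d$ and under \emph{unitary mixing} $u\mapsto uU$ with $U\in U(N)$. Mixing also preserves $\rho_u$.

\subsection{Binding implies existence}

The Gagliardo--Nirenberg inequality
\[
\int_{\R^d}\rho_u^p\le C\|\nabla u\|_{L^2}^{2\theta}\|u\|_{L^2}^{2(p-\theta)}
\]
shows that $J(N)$ is finite and that minimising sequences are bounded in $H^1$. Under the dilation $\lambda^{d/2}u(\lambda\,\cdot)$ the two terms of $\cE$ are multiplied by $\lambda^2$ and $\lambda^{2\theta}$, hence $J(1)<0$.

If a family $w$ has an invertible Gram matrix $G=(\pscal{w_i,w_j})$, then $wG^{-1/2}$ is orthonormal. Consequently,
\begin{equation}\label{eq:almost}
\liminf_{n\to\infty}\cE(w^n)\ge J(K)
\end{equation}
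for every bounded sequence $w^n$ in $H^1(\R^d)^K$ whose Gram matrices tend to the identity. Applying this to $(u,v(\cdot-a))$ with $u,v$ orthonormal and $|a|\to\infty$, we get
\begin{equation}\label{eq:subadd}
J(N+M)\le J(N)+J(M).
\end{equation}
In particular $J(N)\le NJ(1)<0$.

\begin{lemma}[Existence]\label{lem:existence}
If $N\ge1$ satisfies~\eqref{eq:binding}, which is no condition for $N=1$, then $J(N)$ has a minimiser.
\end{lemma}

\begin{proof}
Let $u^n$ be a minimising sequence. It is bounded in $H^1$ and does not tend to $0$ in $L^{2p}$, since $J(N)<0$. By Lions' lemma \cite[Lemma~I.1]{Lio84}, after translations and extraction, it converges weakly in $H^1$ and almost everywhere to some $u\ne0$. After a fixed unitary mixing we have $\pscal{u_i,u_j}=t_i\delta_{ij}$ with $0\le t_i\le1$. By weak convergence and the Brezis--Lieb lemma~\cite{BL83}, the remainder $r^n:=u^n-u$ satisfies
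\[
\pscal{r^n_i,r^n_j}\to(1-t_i)\delta_{ij},\qquad \cE(u)+\cE(r^n)\to J(N).
\]
We delete from $r^n$ the components with $t_i=1$. They tend to $0$ in $L^2$, hence in $L^{2p}$, so we still have $\cE(u)+\cE(r^n)\le J(N)+o(1)$.

Let $I\subset\{1,\dots,N\}$ be a random set containing each $i$ independently with probability $t_i$, and put
\[
u_I:=\big(u_i/\sqrt{t_i}\big)_{i\in I},\qquad r^n_I:=\big(r^n_i/\sqrt{1-t_i}\big)_{i\notin I}.
\]
The first family is orthonormal and~\eqref{eq:almost} applies to the second. Their expected kinetic energies and densities are those of $u$ and $r^n$, respectively. Jensen's inequality therefore gives $\bE\,\cE(u_I)\le\cE(u)$ and $\bE\,\cE(r^n_I)\le\cE(r^n)$. In the limit we find
\[
\bE\big[\cE(u_I)+J(N-|I|)\big]\le J(N).
\]
On the other hand, $\cE(u_I)+J(N-|I|)\ge J(|I|)+J(N-|I|)\ge J(N)$. Both of these inequalities are thus equalities for every $I$ of positive probability, in particular for the non-empty set $I=\{i:t_i>0\}$. Then~\eqref{eq:binding} forces $|I|=N$, and $u_I$ is a minimiser.
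\end{proof}

\subsection{Elementary properties of minimisers}

We use three textbook facts about the operator $H=-\Delta-V$, defined as a form on $H^1(\R^d)$, where $0\le V\in L^q(\R^d)$ and $\max(1,d/2)<q<\infty$; see~\cite{Sim82} and \cite[Chapter~11]{LL01}.
\begin{itemize}
\item The eigenfunctions of $H$ are continuous and tend to $0$ at infinity.
\item An eigenvalue at the bottom of the spectrum is simple and has an everywhere positive eigenfunction.
\item If $V\le W$ for a constant $W$, then the kernel $K_t$ of $\re^{-tH}$ satisfies
\begin{equation}\label{eq:heat}
0\le K_t(x,y)\le\re^{tW}(4\pi t)^{-d/2}\re^{-|x-y|^2/(4t)}.
\end{equation}
\end{itemize}
They apply to $H_w:=-\Delta-\rho_w^{p-1}$ for any finite family $w$ in $H^1$, with $q=p/(p-1)>1+d/2$. Moreover, the convexity of $s\mapsto s^p$ gives
\begin{equation}\label{eq:tangent}
\cE(\psi)\le\cE(w)+\sum_i\pscal{\psi_i,H_w\psi_i}-\sum_j\pscal{w_j,H_ww_j}
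\end{equation}
for any two finite families $\psi$ and $w$, possibly of different lengths.

\begin{proposition}[Equation and rough bounds]\label{prop:min}
Let $u$ be a minimiser for $J(N)$, with density $\rho$. After a unitary mixing, $u$ is a ground state, and
\begin{equation}\label{eq:apriori}
\rho<1,\qquad -1<\mu_1\le\mu_N\le J(1).
\end{equation}
For every $0<\alpha<\sqrt{|\mu_N|}$ there are constants $c,C>0$ such that
\begin{equation}\label{eq:decay}
c\,\re^{-2|x|}\le\rho(x)\le C\,\re^{-2\alpha|x|}\qquad\text{on }\R^d.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Equation.} Let $H=H_u$. By~\eqref{eq:tangent}, $u$ minimises $\sum_{i=1}^N\pscal{\psi_i,H\psi_i}$ among orthonormal families $\psi$. We mix the $u_i$ so that $\pscal{u_i,Hu_j}=\mu_i\delta_{ij}$ with $\mu_1\le\dots\le\mu_N$. Each $u_i$ minimises the Rayleigh quotient of $H$ on the orthogonal complement of the others. It follows that $Hu_i=\mu_iu_i$ and that $H\ge\mu_N$ on $\{u_1,\dots,u_{N-1}\}^\perp$. So the $\mu_i$ are the $N$ lowest eigenvalues, $\mu_1$ is simple, and we may take $u_1>0$. Choosing $\psi=(u_1,\dots,u_{N-1})$ in~\eqref{eq:tangent} and using~\eqref{eq:subadd}, we obtain
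\[
\mu_N\le J(N)-J(N-1)\le J(1)<0 .
\]

\emph{Step 2: Uniform bound.} Let $W:=\|\rho\|_{L^\infty}^{p-1}\in(0,\infty)$. Since $\mu_i<0$, we have $|u_i|\le|\re^{-tH}u_i|$. Bessel's inequality and~\eqref{eq:heat} yield
\[
\rho(x)\le\sum_{i=1}^N\big|\pscal{K_t(x,\cdot),u_i}\big|^2\le\|K_t(x,\cdot)\|_{L^2}^2\le\re^{2tW}(8\pi t)^{-d/2}.
\]
For $t=1/(2W)$ the right side equals $\re\,(W/4\pi)^{d/2}$, which is less than $W^{d/2}$. Thus $W<W^\theta$, that is, $W<1$. As $\mu_1\ge-W$, this proves~\eqref{eq:apriori}.

\emph{Step 3: Decay.} For $\beta>0$ and $x\neq0$ we have
\[
\Delta\re^{-\beta|x|}=\Big(\beta^2-\frac{\beta(d-1)}{|x|}\Big)\re^{-\beta|x|}.
\]
Outside a large ball we have $\rho^{p-1}\le|\mu_N|-\alpha^2$ and $(d-1)/|x|\le1-|\mu_1|$. There, using Kato's inequality for $|u_i|$,
\[
(-\Delta+\alpha^2)|u_i|\le0\le(-\Delta+\alpha^2)\re^{-\alpha|x|},
\]
\[
(-\Delta+|\mu_1|)\re^{-|x|}\le0\le(-\Delta+|\mu_1|)u_1 .
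\]
All these functions are continuous and vanish at infinity, and $u_1>0$. The maximum principle gives $|u_i|\le C\re^{-\alpha|x|}$ and $u_1\ge c\,\re^{-|x|}$, hence~\eqref{eq:decay}.
\end{proof}

\subsection{Proof of binding}\label{sec:binding}

Since $1<p<2$, we have for $s,t>0$
\begin{equation}\label{eq:F}
F(s,t)=p(p-1)\int_0^s\!\!\int_0^t(s'+t')^{p-2}\,\rd t'\,\rd s'\ \ge\ p(p-1)\,\frac{st}{(s+t)^{2-p}} .
\end{equation}
In particular $F$ is positive and increasing in each variable. Both theorems rest on the following estimate.

\begin{proposition}[Averaged interaction]\label{prop:key}
Let $\rho$ and $\sigma$ be the densities of minimisers for $J(N)$ and $J(M)$, and assume that $J(N+M)=J(N)+J(M)$. Let $k\ge0$ be such that
\[
A:=\int_{\R^d}\re^{2k|z|}\big(\rho(z)+\sigma(z)\big)\,\rd z<\infty.
\]
Then there is a constant $C$ such that, for all $x,y\in\R^d$,
\begin{equation}\label{eq:key}
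\boxed{\int_{B_x}\int_{B_y}F\big(\rho(x'),\sigma(y')\big)\,\rd y'\,\rd x'\le C\,\re^{-2k(|x|+|y|)}.}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Trial state.} We claim that \emph{every} pair of minimisers $u,v$ for $J(N),J(M)$ satisfies
\begin{equation}\label{eq:trial}
\int_{\R^d}F(\rho_u,\rho_v)\le C\eta^2,\qquad\eta:=\int_{\R^d}\sqrt{\rho_u\rho_v},
\end{equation}
with $C$ depending only on $L:=N+M$. By~\eqref{eq:apriori} the left side is at most $\int(\rho_u+\rho_v)^p\le2L$, so we may assume that $\eta\le1/(2L)$.

Mix $u$ and $v$ as in Proposition~\ref{prop:min} and join them into the family $w=(u,v)$, for which
\[
\cE(w)=J(N)+J(M)-\frac1p\int_{\R^d}F(\rho_u,\rho_v).
\]
Its Gram matrix is $G=1+E$, where the two diagonal blocks of $E$ vanish and the other entries are bounded by $\eta$. In particular $\|E\|\le L\eta\le1/2$. The equations for $u$ and $v$, together with~\eqref{eq:apriori}, give $|H_ww_j|\le3|w_j|$ pointwise. Hence the entries of the matrix $h=(\pscal{w_i,H_ww_j})$ are bounded by $3$, and by $3\eta$ in the off-diagonal blocks. We apply~\eqref{eq:tangent} to the orthonormal family $\psi=wG^{-1/2}$ and use $G^{-1}=1-E+E^2G^{-1}$:
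\[
J(N+M)-\cE(w)\le\tr(G^{-1}h)-\tr h=-\tr(Eh)+\tr(E^2G^{-1}h)\le C\eta^2 .
\]
Since $J(N+M)=J(N)+J(M)$, this is~\eqref{eq:trial}.

\emph{Step 2: Averaging.} Applying the same orthogonal transformation to $\sigma$ and to $y$ changes neither $A$ nor the two sides of~\eqref{eq:key}. We may therefore assume that $|x-y|=|x|+|y|$. For $a\in\R^d$, the triangle inequality $|a|\le|z|+|z-a|$ and the Cauchy--Schwarz inequality give
\[
\int_{\R^d}\sqrt{\rho(z)\sigma(z-a)}\,\rd z\le A\,\re^{-k|a|}.
\]
Translates of minimisers are minimisers, so~\eqref{eq:trial} implies
\[
\int_{\R^d}F\big(\rho(z),\sigma(z-a)\big)\,\rd z\le CA^2\,\re^{-2k|a|}.
\]
We integrate over the ball $|a-(x-y)|<2$. In the variables $(x',y')=(z,z-a)$ the domain of integration contains $B_x\times B_y$, and~\eqref{eq:key} follows.
\end{proof}

\begin{corollary}[Binding]\label{cor:binding}
Assume that $J(N)$ and $J(M)$ have minimisers. Then $J(N+M)<J(N)+J(M)$ in each of the following cases:
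\[
\text{\rm(i)}\quad J(1)<-\frac{p^2}4;\qquad\qquad\text{\rm(ii)}\quad N=M.
\]
\end{corollary}

\begin{proof}
Otherwise there is equality in~\eqref{eq:subadd}, and we can use~\eqref{eq:key} with $y=x$.

(i) Choose $p/2<k<\sqrt{|J(1)|}$. By Proposition~\ref{prop:min}, $A$ is finite and both densities are at least $c\,\re^{-2|x|}$ on $B_x$. Since $F$ is increasing and $F(s,s)=(2^p-2)s^p$, we obtain $\re^{-2p|x|}\le C\re^{-4k|x|}$. This is false for large $|x|$.

(ii) Take $\sigma=\rho$, fix one $\alpha$ as in~\eqref{eq:decay}, and set $\delta:=(2-p)\alpha/4>0$. By~\eqref{eq:F} and the upper bound in~\eqref{eq:decay},
\[
F\big(\rho(x'),\rho(y')\big)\ge c\,\re^{8\delta|x|}\rho(x')\rho(y')\qquad\text{for }x',y'\in B_x .
\]
If $\int\re^{2k|z|}\rho$ is finite, then~\eqref{eq:key} gives, after taking a square root,
\[
\int_{B_x}\rho\le C\,\re^{-(2k+4\delta)|x|}\qquad\text{for all }x\in\R^d.
\]
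Multiplying by $\re^{2(k+\delta)|x|}$ and integrating over $x$, we see that $\int\re^{2(k+\delta)|z|}\rho$ is finite too. Starting from $k=0$, we reach some $k\ge1$ in finitely many steps. This contradicts the lower bound in~\eqref{eq:decay}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:small}

Fix $\varphi\in C_c^\infty(\R^d)$ with $\int|\varphi|^2=1$ and $\int|\nabla\varphi|^2=1/2$. Then $J(1)\le\cE(\varphi)$, and $\cE(\varphi)\to-1/2$ as $p\to1$. So there is $p_c(d)\in(1,\min(2,1+2/d)]$ such that $J(1)<-p^2/4$ for all $1<p<p_c(d)$.

For such $p$ we argue by induction on $N$. By Lemma~\ref{lem:existence}, $J(1)$ has a minimiser. If $J(1),\dots,J(N-1)$ have minimisers, then Corollary~\ref{cor:binding}(i) gives~\eqref{eq:binding}, and Lemma~\ref{lem:existence} provides a minimiser for $J(N)$. After mixing, it is a ground state by Proposition~\ref{prop:min}.\qed

\subsection{Proof of Theorem~\ref{thm:all}}

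Let $\cN$ be the set of integers $N\ge1$ satisfying~\eqref{eq:binding}. For each of them, Lemma~\ref{lem:existence} and Proposition~\ref{prop:min} provide a minimiser which is a ground state. We have $1\in\cN$, hence $2\in\cN$ by Corollary~\ref{cor:binding}(ii).

Given any $N\ge1$, consider the decompositions into positive integers
\[
N=n_1+\dots+n_\ell\qquad\text{with}\qquad J(N)=J(n_1)+\dots+J(n_\ell),
\]
including the trivial one, and choose one with $\ell$ maximal. Every $n_i$ belongs to $\cN$, since otherwise it could be split further. The $n_i$ are also distinct. Indeed, if $n_1=n_2$, then~\eqref{eq:subadd} and Corollary~\ref{cor:binding}(ii) would give
\[
J(N)\le J(2n_1)+\sum_{i\ge3}J(n_i)<\sum_{i\ge1}J(n_i)=J(N).
\]
Every positive integer is thus a sum of distinct elements of $\cN$, so $\cN$ is infinite.\qed

\section{Complement: the explicit range of exponents}\label{sec:explicit}

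We finally show that~\eqref{eq:key} also gives the value of $p_c(d)$ found in~\cite{GLN21}. Here we follow that paper and quote the same two results.
\begin{itemize}
\item The Lieb--Thirring inequality~\cite{LT76}: there is $c_{\rm LT}>0$, depending only on $d$, such that $\sum_i\int|\nabla u_i|^2\ge c_{\rm LT}\int\rho_u^{1+2/d}$ for all orthonormal families $u$.
\item The lower bound of \cite[Corollary~2.2]{HHS85}, in the form used in~\cite{GLN21}: if $V$ is continuous and decays exponentially, and $f$ is an eigenfunction of $-\Delta-V$ with eigenvalue $-\eps^2$, $\eps>0$, then the mean of $|f|^2$ over the sphere of radius $r$ is at least $c\,r^{1-d}\re^{-2\eps r}$ for large $r$.
\end{itemize}

\begin{proposition}[Explicit condition]
The conclusion of Theorem~\ref{thm:small} holds for every $p$ in the range~\eqref{eq:p} such that
\begin{equation}\label{eq:explicit}
(p-1)^2\Lambda<|J(1)|,\qquad\Lambda:=\frac{p-\theta}{p}\Big(\frac{\theta}{p\,c_{\rm LT}}\Big)^{\frac\theta{1-\theta}}.
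\end{equation}
\end{proposition}

Up to notation, \eqref{eq:explicit} is the condition defining $p_c(d)$ in~\cite{GLN21}. According to the numerical evaluation reported there, it holds up to $p=1.614$, $1.530$ and $1.444$ for $d=1,2,3$, respectively.

\begin{proof}
A minimiser for $J(N)$ is stationary under dilations, so its kinetic energy equals $\frac\theta p\int\rho^p$. The H\"older and Lieb--Thirring inequalities, and then~\eqref{eq:NLS}, give
\[
\int_{\R^d}\rho^p\le N^{1-\theta}\Big(\frac\theta{p\,c_{\rm LT}}\int_{\R^d}\rho^p\Big)^\theta,\qquad
N|\mu_N|\le\sum_{i=1}^N|\mu_i|=\frac{p-\theta}p\int_{\R^d}\rho^p .
\]
Together with~\eqref{eq:apriori}, this shows that $|J(1)|\le|\mu_N|\le\Lambda$.

Suppose that $J(N)$ and $J(M)$ have minimisers which do not bind. Call their densities $\rho,\sigma$ and their last eigenvalues $-\eps^2,-\eps'^2$, with $\eps\ge\eps'>0$, say. Averaging over the directions of $x$ and $y$, the bound of~\cite{HHS85} provides, as $s\to\infty$, points with $|x|=s/\eps$ and $|y|=s/\eps'$ such that $\int_{B_x}\rho$ and $\int_{B_y}\sigma$ are at least $\re^{-2s+o(s)}$. By~\eqref{eq:decay}, $\sup_{B_x}\rho$ and $\sup_{B_y}\sigma$ are at most $\re^{-2s+o(s)}$. Hence~\eqref{eq:F} and~\eqref{eq:key} yield
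\[
\re^{-2ps+o(s)}\le C\,\re^{-2ks(1/\eps+1/\eps')}\qquad\text{for every }0\le k<\eps'.
\]
It follows that $p-1\ge\eps'/\eps\ge\sqrt{|J(1)|/\Lambda}$, contrary to~\eqref{eq:explicit}. The induction of Section~\ref{sec:small} now applies.
\end{proof}

\end{document}
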